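# Square-root operator equations for two-spinors and scalars: convergent expansions to all orders for hydrogen-like systems

Claude

*Autonomous unpublished manuscript*

A formal perturbation calculation by Gleim indicates that a certain square-root equation for 2-spinors gives the Dirac binding energies of hydrogen through the fourth order of the fine structure constant $\alpha$. We treat this equation and its spin-0 counterpart without truncation. The 2-spinor equation has a real spectrum for all $0<\alpha<1$. For small $\alpha$, every level of either equation is a convergent power series in $\alpha$ and $\alpha\ln\alpha$. For every level we also calculate the first odd power, the first logarithm and the leading deviation from the Dirac or Klein-Gordon energy.

For a spin-0 particle of mass $m$ in a Coulomb potential, the square-root equation reads (with $\hbar=c=1$)

$$E\psi=\Big(\sqrt{m^2+\hat{\vec p}^{\,2}}-\frac{\alpha}{r}\Big)\psi. \tag{1}$$

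Its spectral theory goes back to Herbst [3], who found the critical coupling $2/\pi$. Its ground level is bounded from below by the Klein-Gordon one (see e.g. [6]). Expansions in $\alpha$ are delicate, because the Taylor series of the root leads to divergent expectation values. Le Yaouanc, Oliver and Raynal [4] calculated the S levels through order $\alpha^7$ and found odd powers and logarithms. Brambilla and Vairo [5] gave a scheme that in principle reaches any order, and evaluated the 1S, 2S and 2P levels through $\alpha^6$. To our knowledge, neither the form of the general term nor the convergence of these expansions has been established.

For spin-1/2 particles, Gleim [1, 2] proposed an equation which in the Coulomb field becomes

$$E\psi=\Big(\sqrt{m^2+\hat{\vec p}^{\,2}\mp i\alpha\,\vec\sigma\cdot\vec e_r/r^2}-\frac{\alpha}{r}\Big)\psi,\qquad \vec e_r=\vec x/r. \tag{2}$$

He argued that it agrees with the Dirac equation through $\alpha^4$. The operator under the root is not Hermitian, and the reality of the spectrum and the control of the approximations were left open.

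We are going to prove that for each level of (1) or (2) there is a function $F$ of two variables, holomorphic near $(0,0)$, such that

$$E=m\,F(\alpha,\alpha\ln\alpha) \tag{3}$$

for all sufficiently small $\alpha>0$. For orbital quantum number $l$, the first odd power is $\alpha^{2l+5}$ and the first logarithmic term is $\alpha^{2l+6}\ln\alpha$. Their coefficients are given in closed form in (33), and the deviations from the Dirac energies in (41).

The proof separates the momentum scales $m\alpha$ and $m$, as is customary in bound-state calculations. Convergent expansions have been obtained from a coupled inner and outer system for local elliptic problems (see e.g. [7]). Here that idea is carried out for a non-local operator whose resonances produce logarithms. We begin with spin 0 and let the angular momentum depend on $\alpha$, so that the results carry over to spin 1/2 afterwards.

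### *Spin-0 square-root equation to all orders*

We set $m=1$ and consider on $L^2(0,\infty)$ the radial operator

$$H_\nu=\omega-\frac\alpha r,\qquad \omega=\sqrt{1+\hat p^2},\qquad \hat p^2=-\frac{d^2}{dr^2}+\frac{\nu^2-1/4}{r^2}, \tag{4}$$

with the Friedrichs realisation of $\hat p^2$. Equation (1) corresponds to $\nu=l+\frac12$. More generally, let $\nu(\alpha)$ be real for real $\alpha$, even, and holomorphic near 0, with $\nu(0)=l+\frac12$. We fix $n\ge l+1$ and write

$$\mu=\nu+\tfrac12,\qquad \delta=\mu-l-1=O(\alpha^2),\qquad N=n+\delta,\qquad n_r=n-l-1. \tag{5}$$

Constants $C$ may depend on $n$, $l$ and the function $\nu$.

**The equation in momentum space.** The Hankel transform of order $\nu$ turns $\hat p$ into multiplication by $p$. It turns $1/r$ into $\varphi\mapsto K[p\varphi]$, where $K$ is the convolution in the variable $\ln p$ with the Legendre kernel (see e.g. [8])

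$$\frac1\pi Q_{\mu-1}(\cosh\tau)=\sum_{i\ge0}c_i\,e^{-(\mu+2i)|\tau|},\qquad c_i=\frac{\Gamma(i+\frac12)\Gamma(\mu+i)}{\pi\, i!\,\Gamma(\mu+i+\frac12)}=O\Big(\frac1{1+i}\Big). \tag{6}$$

For $|\mathrm{Re}\,z|<\mu$ one has $Kp^z=M(z)p^z$ with

$$M(z)=\frac{\Gamma(\frac{\mu+z}2)\,\Gamma(\frac{\mu-z}2)}{2\,\Gamma(\frac{\mu+1+z}2)\,\Gamma(\frac{\mu+1-z}2)}. \tag{7}$$

Thus $0\le K\le M(0)$ on $L^2(dp/p)$, and $1/r\le M(0)\hat p$. For $\alpha M(0)<1$, the quadratic form of $H_\nu$ therefore defines a positive self-adjoint operator.

For $0<E<1$ we introduce $\kappa=\sqrt{1-E^2}$ and $\eta=\alpha E/\kappa$, so that

$$E=\frac{\eta}{\sqrt{\eta^2+\alpha^2}},\qquad \kappa=\frac{\alpha}{\sqrt{\eta^2+\alpha^2}}. \tag{8}$$

A relative of the following exact splitting underlies [5]:

$$\frac{\alpha p}{\omega-E}=\eta w+\alpha v,\qquad w=\frac{2\kappa p}{p^2+\kappa^2},\qquad v=\frac{p}{\omega+E}. \tag{9}$$

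Here $0\le v\le1$, and $w=1/\cosh\tau$ with $\tau=\ln(p/\kappa)$. With $g=(\omega-E)\varphi$, the eigenvalue problem for $\varphi$ in the form domain is equivalent to

$$g=K(\eta w+\alpha v)g,\qquad g\in L^2(d\tau). \tag{10}$$

Without $\alpha v$, this is the Schrödinger-Coulomb problem in Fock's form [9]. The eigenvalues of $Kw$ are $1/(k+\mu)$, $k=0,1,\dots$, and they are simple. The eigenvalue $1/N$ belongs to the Gegenbauer function

$$g_0=\mathrm{const}\cdot(\cosh\tau)^{-\mu}\,C^{(\mu)}_{n_r}(\tanh\tau),\qquad \langle g_0,wg_0\rangle=1, \tag{11}$$

where $\langle f,h\rangle=\int fh\,d\tau$.

By the Birman-Schwinger principle, the number of levels below $E$ equals the number of eigenvalues of $K^{1/2}(\eta w+\alpha v)K^{1/2}$ above 1. The term with $v$ lies between 0 and $\alpha M(0)$. By the min-max principle there are infinitely many simple or finitely degenerate levels below 1, and level number $n_r$ (counted from 0) satisfies

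$$(1-\alpha M(0))\,N\le\eta\le N. \tag{12}$$

We call this level $E_{nl}$. For small $\alpha$ it is the only one with $|\eta-n|<\frac12$.

Besides $L^2$, we use spaces with weighted supremum norms: $Y_\theta$ with $|f|\le Ce^{\theta\tau}$, for $|\theta|\le l+\frac34$, and $Y$ with $|f|\le Ce^{|\tau|/4}$. By (6), $K$ is bounded on each of them and holomorphic in $\delta$ for $|\delta|\le\frac18$. Since $w$ decays exponentially, $Kw$ is compact. Its eigenfunctions in these spaces lie in $L^2$, because each application of $Kw$ improves the weight by one unit.

The projection $P=g_0\langle wg_0,\cdot\rangle$ commutes with $Kw$. By the Fredholm alternative, the operators

$$\mathcal R=\big(1-\eta Kw(1-P)\big)^{-1}(1-P),\qquad G=\mathcal RK \tag{13}$$

are bounded on all these spaces and holomorphic for $(\eta,\delta)$ near $(n,0)$. The bounds are uniform in $\theta$, since the operators conjugated with the weight are norm continuous in $\theta$. The function $h=\mathcal Rf$ solves $h-\eta Kwh=(1-P)f$ with $Ph=0$.

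**A space of power series with logarithms.** Let $\mathcal P$ be the Banach space of entire functions with norm $\|f\|=\sum_c4^c|f^{(c)}(0)|$. Writing $\partial$ for differentiation and $\partial^{-1}$ for integration from 0, we have

$$|f(x)|\le\|f\|e^{|x|/4},\qquad\|\partial\|\le\tfrac14,\qquad\|\partial^{-1}\|=4,\qquad\|f(s-\cdot)\|\le e^{|s|/4}\|f\|. \tag{14}$$

An element $f$ of the Banach space $X$ consists of a sequence $f_0,f_1,\ldots\in\mathcal P$ and a function $f_+$ on $x>0$, with

$$\|f\|=\sum_k\|f_k\|+\sup_{x>0}e^{-x/4}|f_+(x)|<\infty. \tag{15}$$

It represents the function in $Y$ that equals $\sum_ke^{kx}f_k(x)$ for $x<0$ and $f_+(x)$ for $x>0$. The operators below are defined on these data and act on the represented functions as indicated.

We first show that $K$ is bounded on $X$. Put $k_i=l+1+2i$ and $\xi=k_i+\delta$, and let $R_i$ be the convolution with $e^{-\xi|x|}$. For $x<0$, direct integration gives

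$$\begin{aligned}(R_if)(x)={}&\sum_ke^{kx}(\xi+k+\partial)^{-1}f_k+\sum_{k\ne k_i}\big[e^{kx}\tilde f_k(x)-e^{\xi x}\tilde f_k(0)\big]\\&-e^{k_ix}\,\partial^{-1}(1-\delta\,\partial^{-1})^{-1}f_{k_i}+e^{\xi x}\int_0^\infty e^{-\xi x'}f_+(x')\,dx',\end{aligned} \tag{16}$$

where $\tilde f_k=(\xi-k-\partial)^{-1}f_k$. For $|\delta|\le\frac18$, all inverses exist by (14), and $e^{\xi x}=e^{k_ix}e^{\delta x}$ with $\|e^{\delta x}\|\le2$. For $x>0$ we have $|R_if|\le C\|f\|e^{x/4}/(1+i)$. Hence

$$\|R_if\|\le C\Big(\frac{\|f\|}{1+i}+\sum_k\frac{\|f_k\|}{1+|k-k_i|}\Big). \tag{17}$$

By the Cauchy-Schwarz inequality, $\sum_i|c_i|/(1+|k-k_i|)$ is bounded uniformly in $k$. So $K=\sum_ic_iR_i$ is bounded on $X$ and holomorphic in $\delta$.

Now we choose $0<\rho\le\frac12$ and use the two variables

$$x=\ln\frac p\rho,\qquad y=\ln\frac{\kappa}{\rho p},\qquad x+y=s=\ln q,\qquad q=\frac{\kappa}{\rho^2}. \tag{18}$$

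Since $K$ commutes with translations and reflections, it acts in the same way in $x$ and in $y$.

Call $U$ a multiplier if it is bounded on the real line and equals $\sum_{i\ge1}U_ie^{ix}$ for $x<0$, with $\sum|U_i|<\infty$. Multipliers act boundedly on $X$. As a function of $x$, $v$ is a multiplier, holomorphic in $E$ near 1. As a function of $y$, $w$ is a multiplier with $\sum|w_i|\le3\rho$.

Let $K_0$, $P_0$, $\mathcal R_0$ and $b_0$ denote $K$, $P$, $\mathcal R$ and $g_0$ at $\delta=0$, $\eta=n$, in the variable $y$. Being a rational function of $\rho e^y$ with poles at $\pm i$, $b_0$ lies in $X$. Split $w=w_<+w_>$ at $y=0$. The norms of $K_0$ on $X$ and $Y$ do not depend on $\rho$, so we can fix $\rho$ such that $\|nK_0w_<\|\le\frac12$ on both spaces. Then

$$\mathcal R_0f=(1-nK_0w_<)^{-1}\big[(1-P_0)f+nK_0\,w_>\mathcal R_0f\big]. \tag{19}$$

The function $w_>\mathcal R_0f$ vanishes for $y<0$, so its norm in $X$ is its norm in $Y$. Thus (19) defines $\mathcal R_0$ as a bounded operator on $X$.

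**Separation of the two scales.** For a multiplier $U$ and $f\in X$ we define

$$\begin{aligned}(A_Uf)(x)&=\sum_{i\ge1}q^iU_i\,e^{-ix}\Big[f(x)-\sum_{k<i}e^{kx}f_k(x)\Big],\\(B_Uf)(y)&=\sum_{k\ge0}q^kf_k(s-y)\,e^{-ky}\Big[U(y)-\sum_{i\le k}U_ie^{iy}\Big].\end{aligned} \tag{20}$$

For independent complex $s$ and $|q|\le\frac12$, (14) shows that these are holomorphic families of operators on $X$ with

$$\|A_U\|\le C|q|,\qquad\|B_U\|\le Ce^{|s|/4}.$$

If $q=e^s$ is real and $x+y=s$, then

$$U(y)f(x)=(A_Uf)(x)+(B_Uf)(y). \tag{21}$$

Indeed, at least one of $x,y$ is negative. Consider the terms $U_ie^{iy}e^{kx}f_k(x)$. For $x<0$, $A_Uf$ is the sum of those with $i\le k$, and $B_Uf$ is $Uf$ minus that sum. For $y<0$, $B_Uf$ is the sum of those with $i>k$, and $A_Uf$ is $Uf$ minus that sum. In each case the double sum converges absolutely.

We apply (21) to $w(y)a(x)$ and, with the variables exchanged, to $v(x)b(y)$. It follows that $g=a(x)+b(y)$ satisfies the equation in (10) if

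$$a=K[\eta A_wa+\alpha va+\alpha B_vb],\qquad b=K[\eta wb+\eta B_wa+\alpha A_vb]. \tag{22}$$

In (22) we treat $\ln\alpha$ as an independent complex variable $\lambda$. That is, we take $E$, $\kappa$ and $q$ from (8) and (18), and put $s=\lambda-\ln(\rho^2\sqrt{\eta^2+\alpha^2})$. Let $\zeta=\eta-n$ and $\epsilon=|\alpha|e^{|\lambda|/2}$. For $|\zeta|<\frac12$ and small $\epsilon$, the first equation gives

$$a=\alpha\,\big(1-K(\eta A_w+\alpha v)\big)^{-1}KB_vb.$$

The second becomes $b=\eta K_0wb+Tb$, where

$$T=\eta(K-K_0)w+\alpha KA_v+\alpha\eta\,KB_w\big(1-K(\eta A_w+\alpha v)\big)^{-1}KB_v. \tag{23}$$

The operator $T$ is holomorphic in $(\zeta,\alpha,\lambda)$, and $\|T\|\le C\epsilon$. Applying $P_0$ and $1-P_0$, we see that $b=b_0+h$ is a solution if

$$\zeta=-n\langle wb_0,T(b_0+h)\rangle,\qquad h=\mathcal R_0\big[\zeta K_0wh+T(b_0+h)\big]. \tag{24}$$

By Cauchy's estimate, also $\|\partial_\zeta T\|\le C\epsilon$ for $|\zeta|\le\frac14$. For $\epsilon$ below some $\epsilon_0$, the right-hand sides of (24) therefore define a contraction of a fixed small ball in $\mathbb C\times X$. Its fixed point $(\zeta,h)$ is $O(\epsilon)$, holomorphic in $(\alpha,\lambda)$ on the domain $\epsilon<\epsilon_0$, and real for real $\alpha,\lambda$.

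For small $\alpha>0$, the choice $\lambda=\ln\alpha$ lies in this domain, since then $\epsilon=\sqrt\alpha$. We obtain a function $g\in Y$ with $(1-\alpha Kv)g=\eta Kwg$. The right-hand side lies in $L^2\cap Y$, and the Neumann series of $(1-\alpha Kv)^{-1}$ converges in both spaces. Hence $g\in L^2$.

Moreover $g\neq0$. Indeed $\|a\|=O(\alpha^{3/4})$, so $g=b_0+O(\sqrt\alpha)$ on bounded $y$-intervals. By (12), $\eta=n+\zeta(\alpha,\ln\alpha)$ belongs to the level $E_{nl}$.

**Counting the logarithms.** Let $r_k$ be the number of integers $k_i\le k$, with $r_{-1}=0$. For $d\ge0$, let $X_d$ be the closed subspace of $X$ in which every $f_k$ is a polynomial of degree at most $d+r_k$. Define $X_d^-$ in the same way with $d+r_{k-1}$. Then the following holds.

- Multipliers map $X_d$ into $X_d^-$.
- By (16), the coefficient of $\delta^t$ in $K$ maps $X_d^-$ into $X_{d+t}$.
- The coefficient of $q^t$ in $A_U$ maps $X_d$ into $X^-_{d+t}$, since $r_{k+t}-r_{k-1}\le t$ for $t\ge1$.
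- The coefficient of $q^t$ in $B_U$ maps $X_d$ into $\sum_{c\le d+t}s^cX^-_{d+t-c}$, since $r_t\le t$.
- By (19), the first two rules and $b_0\in X_0$, the operator $\mathcal R_0$ preserves $X_d$.

Call a formal series $\sum_{c\le t}\alpha^t\lambda^cf_{tc}$ admissible if $f_{tc}\in X_{t-c}$, or if the $f_{tc}$ are scalars. The quantities $E$, $q/\alpha$ and $s-\lambda$ are holomorphic in $(\zeta,\alpha)$, and $\delta=O(\alpha^2)$. The rules above therefore show that (24) maps admissible series without constant term to admissible series.

The coefficient of $\alpha^t$ on the right of (24) involves only lower coefficients of $\zeta$ and $h$. By induction,

$$\zeta(\alpha,\lambda)=\sum_{t\ge1}\alpha^t\sum_{c\le t}z_{tc}\lambda^c. \tag{25}$$

Cauchy's estimate on $|\lambda|=1$, $|\alpha|=\epsilon_0/2$ gives $|z_{tc}|\le C^t$. Thus $\sum z_{tc}\,\alpha^{t-c}(\alpha\lambda)^c$ converges for small $|\alpha|$ and $|\alpha\lambda|$. Together with (8), **this proves (3) for every level of $H_\nu$.**

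**The first odd power and the first logarithm.** We return to the variable $\tau$ and to small $\alpha>0$. The solution of (10) satisfies $g=Pg+\alpha Gvg$, so $Pg\ne0$, and we may take $Pg=g_0$. Pairing (10) with $wg_0$ gives

$$N-\eta=\sum_{t\ge1}\alpha^tJ_t,\qquad J_t=\langle g_0,v(Gv)^{t-1}g_0\rangle,\qquad|J_t|\le C^t. \tag{26}$$

Since $v\le p$, we have $J_1=O(\kappa)$. Thus $\eta=n+O(\alpha^2)$ and $\kappa=\alpha/n+O(\alpha^3)$. In particular, $\kappa^{\delta}=1+O(\alpha^2\ln\alpha)$.

The Taylor series $v=\sum v_ip^i$ contains only odd powers. The remainder $v^{[\beta]}=v-\sum_{i<\beta}v_ip^i$ obeys $|v^{[\beta]}|\le Cp^\beta$ for all $p>0$.

We call a contribution to (26) *regular* if each $v$ has been replaced by a term $v_i\kappa^ie^{i\tau}$ and the total degree is at most $2l+1$. Starting from $g_0\in Y_{-l-3/4}$, all intermediate functions then stay in the spaces $Y_\theta$. All the $i$ are odd, so by (8) a regular contribution is holomorphic in $\eta$ and $\alpha^2$, and it is $O(\alpha^2)$. We now determine everything else up to $O(\alpha^{2l+4})$.

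The terms with $t\ge2l+4$ are negligible. For $3\le t\le2l+3$, put $\beta=2l+\frac32$ and expand the factors $v$ successively from the right. Once the degree $d$ has been accumulated, expand the next factor with remainder $v^{[\beta-d]}$. Each remainder produces an element of $Y_{l+3/4}$ with norm $O(\kappa^\beta)$. The non-regular part of $\alpha^tJ_t$ is therefore $O(\alpha^{2l+9/2})$.

For $t=1$ and $t=2$ we need the tail of $g_0$. From (11) and the standard normalisation of the Gegenbauer polynomials,

$$g_0=e^{-\mu\tau}\big(C_0+O(\min(1,e^{-2\tau}))\big),\qquad C_0^2\big|_{\delta=0}=\frac{2^{2l+3}\,n\,(n+l)!}{\pi\,n_r!\,[(2l+1)!!]^2}. \tag{27}$$

Since $|v^{[2l+2]}|\le C\min(p^{2l+3},p^{2l+1})$, the non-regular part of $J_1$ is

$$\langle g_0,v^{[2l+2]}g_0\rangle=\kappa^{2l+2}\big(C_0^2I_l+O(\alpha)\big),\qquad I_l=\int_0^\infty p^{-2l-3}\,v^{[2l+2]}\big|_{E=1}\,dp. \tag{28}$$

We insert $\frac1{\omega+1}=\frac2\pi\int_1^\infty\frac{\sqrt{z^2-1}}{z(p^2+z^2)}dz$ and integrate over $p$ first. This gives

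$$I_l=(-1)^{l+1}\int_1^\infty\frac{\sqrt{z^2-1}}{z^{2l+4}}\,dz=(-1)^{l+1}\frac{2^l\,l!}{(2l+3)!!}. \tag{29}$$

In $J_2$ we expand the right factor $v$ through degree $2l+1$. For the remainder we use $|v^{[2l+2]}|\le Cp^{2l+3/2}$ and the bound for $G$ on $Y_{2l+3/2-\mu}$. Its contribution is at most

$$C\kappa^{2\mu}\int_0^\infty p^{-1/2-2\delta}\min(p,1)\,\frac{dp}p=O(\kappa^{2l+2}).$$

The other terms are $v_i\kappa^i\langle g_0,vh_i\rangle$, with $h_i=G(e^{i\tau}g_0)\in Y_{i-\mu}$ and $i=1,3,\dots,2l+1$. From $h_i=(1-P)K(e^{i\tau}g_0)+\eta Kwh_i$, (7) and (27), we get

$$h_i-C_0M(i-\mu)\,e^{(i-\mu)\tau}\in Y_{i-\mu-1/2}, \tag{30}$$

with uniformly bounded norm.

Put $i'=2l+2-i$. The non-regular part of $\kappa^i\langle g_0,vh_i\rangle$ is $\kappa^i\langle g_0,v^{[i']}h_i\rangle$. Here $v^{[i']}=v_{i'}p^{i'}+O(p^{i'+2})$ for $p\le1$, and $v^{[i']}=O(p^{i'-1})$ for $p\ge1$. The regions $p<\kappa$ and $p>1$ contribute $O(\kappa^{2l+2})$. By (27) and (30), the region $\kappa<p<1$ contributes

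$$\kappa^{2l+2}\big(C_0^2M(i-\mu)\,v_{i'}\ln(1/\kappa)+O(1)\big).$$

At $E=1$ we have $v_{2a+1}=\binom{1/2}{a+1}$. So the non-regular part of $J_2$ is $\kappa^{2l+2}(C_0^2S_l\ln(1/\kappa)+O(1))$, where by (7)

$$S_l=\sum_iv_iv_{i'}M(i-l-1)=(-1)^l\,\frac\pi8\sum_{a=0}^lt_a\,t_{l-a},\qquad t_a=\frac{1}{16^a(a+1)}\binom{2a}{a}^2. \tag{31}$$

If only the regular contributions are kept, (26) has a holomorphic solution $\eta_*(\alpha^2)$ by the implicit function theorem. The remaining contributions shift it by

$$\eta-\eta_*=n^{-2l-2}C_0^2\big(-I_l\,\alpha^{2l+3}+S_l\,\alpha^{2l+4}\ln\alpha\big)+O(\alpha^{2l+4}). \tag{32}$$

Since $dE/d\eta=\alpha^2/n^3+O(\alpha^4)$, we arrive at

$$\boxed{\begin{aligned}E_{nl}={}&E_*(\alpha^2)+(-1)^lZ_{nl}\Big[\frac{2^{l+3}\,l!}{\pi\,(2l+3)!!}\,\alpha^{2l+5}+\sum_{a=0}^lt_at_{l-a}\;\alpha^{2l+6}\ln\alpha\Big]+O(\alpha^{2l+6}),\\ Z_{nl}={}&\frac{4^l\,(n+l)!}{n^{2l+4}\,(n-l-1)!\,[(2l+1)!!]^2},\end{aligned}} \tag{33}$$

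where $E_*$ is holomorphic near 0. Neither coefficient vanishes. Hence no level is analytic in $\alpha$, and the second variable in (3) cannot be dropped.

**Comparison with the Klein-Gordon equation.** The equation $(E+\alpha/r)^2u=(1+\hat p^2)u$ has the level $E^K$ given by (8) with

$$\eta^K=n_r+\tfrac12+\sqrt{\nu^2-\alpha^2}=N-\frac{\alpha^2}{2\nu}-\frac{\alpha^4}{8\nu^3}+O(\alpha^6). \tag{34}$$

To evaluate the lowest regular terms of (26), we scale $\kappa$ to 1. Then $g_0$ is, up to sign, the Hankel transform of $Nu/r$, where $u$ is the normalised solution of $(\hat p^2+1-2N/r)u=0$. Its moments are $\langle r^{-1}\rangle=1/N$ and $\langle r^{-2}\rangle=1/(N\nu)$ (see e.g. [10]). Thus $\langle g_0,e^\tau g_0\rangle=N/\nu$.

Since $v_1=1/(1+E)$, it follows that $\eta_*=N-\alpha^2/(2\nu)+O(\alpha^4)$. Hence $E_*-E^K=O(\alpha^6)$, and together with (33) this settles $l=0$.

For $l\ge1$, two more matrix elements are needed. Let $(\cdot,\cdot)$ be the scalar product in $L^2(dr)$. Integration by parts gives $(u/r,(\hat p^2+1-2N/r)\,u/r)=\langle r^{-4}\rangle$, so

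$$\langle g_0,e^{3\tau}g_0\rangle=N^2\Big(\langle r^{-4}\rangle+2N\langle r^{-3}\rangle-\frac1{N\nu}\Big). \tag{35}$$

The function $h_1=G(e^\tau g_0)$ at $\eta=N$ can be found by the method of Dalgarno and Lewis [11]. Put

$$\phi=-\frac N\nu\,\partial_\nu u-\frac u{2\nu},\qquad h=\tfrac12(\hat p^2+1)\phi.$$

Differentiating the equation for $u$ with respect to $\nu$, with $\partial_\nu N=1$, we find

$$h=\frac Nr\Big(\phi+\frac ur-\frac u\nu\Big).$$

Differentiating the two moments gives $(u,\phi/r)=0$ and $(u,\phi/r^2)=1/(2\nu^3)$. In particular, $(u,h)=0$.

In momentum space these relations read $h=NKwh+(1-P)Ke^\tau g_0$ and $Ph=0$. Moreover $\int r|h|^2dr<\infty$, so the transform of $h$ lies in $L^2(dp/p)$. Hence $h=h_1$, and

$$\langle g_0,e^\tau h_1\rangle=\frac{N^2}{2\nu^3}+N^2\langle r^{-3}\rangle-\frac N{\nu^2}. \tag{36}$$

We insert (35) and (36) into (26), using $v_3=-\frac18+O(\alpha^2)$ and

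$$\kappa v_1=\frac\alpha{2N}\Big(1+\frac{\alpha^2}{2\nu N}-\frac{\alpha^2}{4N^2}+O(\alpha^4)\Big).$$

The terms with $\langle r^{-3}\rangle$, $1/(N\nu^2)$ and $1/(N^2\nu)$ cancel, and there remains

$$\eta=N-\frac{\alpha^2}{2\nu}-\frac{\alpha^4}{8\nu^3}+\frac{\alpha^4}{8N}\langle r^{-4}\rangle+O(\alpha^5). \tag{37}$$

With (34) and the standard value of $\langle r^{-4}\rangle$ [10], we obtain $E_{nl}-E^K=\Delta_{nl}$, where

$$\begin{aligned}\Delta_{n0}&=\frac{8\alpha^5}{3\pi n^3}+\frac{\alpha^6\ln\alpha}{n^3}+O(\alpha^6),\\ \Delta_{nl}&=\frac{3n^2-l(l+1)}{2n^5\,l(l+1)(2l-1)(2l+1)(2l+3)}\,\alpha^6+O(\alpha^7)\qquad(l\ge1).\end{aligned} \tag{38}$$

For $\nu=l+\frac12$, the first line of (38) is known from [4, 5] and serves as a check. The second line is what the term $[\hat p^2,[\hat p^2,V]]/32$ in the Foldy-Wouthuysen expansion of the Klein-Gordon equation formally suggests.

For 2P, the second line adds $1/192$ to the Klein-Gordon coefficient $-119/27648$ of $\alpha^6$. This gives $25/27648$, the value found in [5]. The absence of $\alpha^5$ and $\alpha^6\ln\alpha$ noticed there is explained by (33): for 2P, the first such terms are $-2\alpha^7/(45\pi)$ and $-\alpha^8\ln\alpha/96$.

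### *Spin-1/2 square-root equation to all orders*

We first give a meaning to the root in (2). By Hardy's inequality, the form of

$$\mathcal A=1+\hat{\vec p}^{\,2}\mp i\alpha\,\vec\sigma\cdot\vec e_r/r^2$$

is closed and sectorial on the Sobolev space $H^1(\mathbb R^3;\mathbb C^2)$, and its real part is at least 1. So $\mathcal A$ has a principal square root.

Fix the total angular momentum $j$ and its projection, and put $J=j+\frac12$ and $\gamma=\sqrt{J^2-\alpha^2}$. The two spinor harmonics with $l=j-\frac12$ and $l=j+\frac12$ are exchanged by $-\vec\sigma\cdot\vec e_r$. In this basis, for $0<\alpha<1$,

$$\hat{\vec L}^2\mp i\alpha\,\vec\sigma\cdot\vec e_r=\begin{pmatrix}J^2-J&\pm i\alpha\\\pm i\alpha&J^2+J\end{pmatrix}=S\begin{pmatrix}J^2-\gamma&0\\0&J^2+\gamma\end{pmatrix}S^{-1}, \tag{39}$$

where

$$S=\begin{pmatrix}\cosh\vartheta&\pm i\sinh\vartheta\\\mp i\sinh\vartheta&\cosh\vartheta\end{pmatrix},\qquad\tanh2\vartheta=\frac\alpha J.$$

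This diagonalisation is familiar from the second-order Dirac equation [12], and its eigenvalues were used perturbatively in [2]. Here we apply it under the root.

The norms of $S$ and $S^{-1}$ are at most $[(1+\alpha)/(1-\alpha)]^{1/4}$, uniformly in $j$. The matrix $S$ acts only on angles and spin. It therefore preserves $H^1$ and commutes with the potential and with radial derivatives. Consequently $S^{-1}\mathcal AS$ is a direct sum of operators $1+\hat p^2$ as in (4), and $S^{-1}\mathcal A^{1/2}S$ is the direct sum of their positive roots.

For either sign in (2), the Hamiltonian is thus similar to the direct sum of the $H_\nu$ with

$$\nu^2=\begin{cases}(\gamma-\frac12)^2+\alpha^2,& l=j-\frac12,\\[2pt](\gamma+\frac12)^2+\alpha^2,& l=j+\frac12.\end{cases} \tag{40}$$

In each channel, $\nu\ge\frac12$ and $\nu\ge\alpha$. With $x=\mu/2$, (7) gives

$$\nu M(0)=\big(x-\tfrac14\big)\frac{\Gamma(x)^2}{\Gamma(x+\frac12)^2}.$$

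This expression tends to 1 as $x\to\infty$. Under $x\to x+1$ it is multiplied by $(x^3+\frac34x^2)/(x^3+\frac34x^2-\frac1{16})>1$. So it is less than 1, and $\alpha M(0)<1$ in every channel.

Hence, **for all $0<\alpha<1$, the Hamiltonian in (2), understood in the form sense, is similar to a positive self-adjoint operator.** Its spectrum is real and does not depend on the sign in (2). Each channel has infinitely many bound states, which obey (12). Unlike (1), equation (2) is therefore stable in the whole Dirac range $0<\alpha<1$.

The functions $\nu(\alpha)$ in (40) are even and holomorphic near 0, with $\nu(0)=l+\frac12$. All results of the preceding section apply. **Every level $E_{nlj}$ of (2) has the convergent expansion (3), and its first odd power and first logarithm are given by (33).** The coefficients of these two terms do not depend on $j$.

For small $\alpha$, inserting (40) into (34) gives $\eta^K=n-J+\gamma$ in both cases. This is exactly the Dirac level

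$$E^D_{nj}=m\Big[1+\frac{\alpha^2}{(n-J+\gamma)^2}\Big]^{-1/2}.$$

Restoring the mass, we conclude that

$$\boxed{E_{nlj}=E^D_{nj}+m\,\Delta_{nl}} \tag{41}$$

with $\Delta_{nl}$ as in (38).

This proves the agreement through $\alpha^4$ asserted in [1, 2], and it shows where the agreement ends: at order $\alpha^5$ for S states, and at order $\alpha^6$ for all other states. For sufficiently small $\alpha$, each level lies strictly above its Dirac counterpart. The coefficient of $\alpha^6$ in the second line of (38) decreases strictly with $l$, so the degeneracy of the two Dirac levels with $l=j\pm\frac12$ is lifted for every such pair. In particular,

$$E(2S_{1/2})-E(2P_{1/2})=m\Big(\frac{\alpha^5}{3\pi}+\frac{\alpha^6\ln\alpha}{8}+O(\alpha^6)\Big). \tag{42}$$

For hydrogen, the two displayed terms of (42) amount to about $271-11=260$ MHz. This is a quarter of the measured Lamb shift of about 1058 MHz, which radiative corrections to the Dirac spectrum already account for (see e.g. [13]). At this order, the hydrogen spectrum therefore speaks against (2) as a substitute for the Dirac equation.

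The figure of 260 MHz is the value of the leading terms only. Our proof gives each level a positive radius of convergence, but we have not calculated that radius or the constants in the remainders.

### *References*

[1] T. Gleim, arXiv:quant-ph/0602047.

[2] T. Gleim, arXiv:quant-ph/0601211.

[3] I. W. Herbst, Commun. Math. Phys. 53 (1977) 285.

[4] A. Le Yaouanc, L. Oliver, J.-C. Raynal, Ann. Phys. 239 (1995) 243.

[5] N. Brambilla, A. Vairo, arXiv:hep-ph/9505432.

[6] A. Martin, S. M. Roy, Phys. Lett. B 233 (1989) 407; R. L. Hall, W. Lucha, arXiv:0906.2001.

[7] M. Costabel, M. Dalla Riva, M. Dauge, P. Musolino, arXiv:2408.02387.

[8] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press (1944), ch. XIII.

[9] V. Fock, Z. Phys. 98 (1935) 145.

[10] H. A. Bethe, E. E. Salpeter, *Quantum Mechanics of One- and Two-Electron Atoms*, Springer (1957).

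[11] A. Dalgarno, J. T. Lewis, Proc. R. Soc. A 233 (1955) 70.

[12] P. C. Martin, R. J. Glauber, Phys. Rev. 109 (1958) 1307; L. C. Biedenharn, Phys. Rev. 126 (1962) 845.

[13] M. I. Eides, H. Grotch, V. A. Shelyuto, Phys. Rep. 342 (2001) 63.
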